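\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\begin{document}
\title[Maximal divergence by parity]{A parity proof of the maximal rate
of divergence of ergodic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quas and Wierdl determined how fast the sums $\sum_{n\le N}f(T^{a_n}x)$
can grow for $f\in L^p$, and showed that $a_n=2^n$ is extremal. We give a
short, self-contained proof. The divergence comes from counting even and
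odd subsets, in the same way for every $1\le p<\infty$, and uses only that
the times have distinct subset sums. It follows that every lacunary
sequence is extremal, which answers a question of theirs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We begin with the two concrete forms of the theorem of Quas and Wierdl
\cite{QW}. The general form, which allows arbitrary weights, is given in
Section \ref{sect:statements}.

Let $T$ be a measure-preserving transformation of a probability space, and
write $S_Nf(x)=\sum_{n\le N}f(T^{a_n}x)$ for a sequence of times $(a_n)$.
Put
\[
  \Phi(s)=s\cdot\log s\cdot\log\log s\cdots,
\]
keeping only the factors larger than $1$. Below, $(M_N)$ is a sequence of
positive numbers.

\begin{bigthm}[Quas--Wierdl]\label{big:1}\
\begin{enumerate}
\item For all $T$, all $(a_n)$ and all $f\in L^1$, we have
  $S_Nf/\Phi(N)\to0$ a.e.
\item If $T$ is aperiodic, $a_n=2^n$ and $M_N=o(\Phi(N))$, then some
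  $f\in L^1$ satisfies $\limsup_N S_Nf/M_N=\infty$ a.e.
\end{enumerate}
\end{bigthm}

\begin{bigthm}[Quas--Wierdl]\label{big:p}
Fix $1<p<\infty$.
\begin{enumerate}
\item For all $T$, all $(a_n)$ and all $f\in L^p$, we have
  $S_Nf/(N(\log N)^{1/p})\to0$ a.e.
\item If $T$ is aperiodic, $a_n=2^n$ and $M_N=o(N(\log N)^{1/p})$, then
  some $f\in L^p$ satisfies $\limsup_N S_Nf/M_N=\infty$ a.e.
\end{enumerate}
\end{bigthm}

\begin{rem*}
Bellow \cite{Bellow} showed that the ordinary averages $S_Nf/N$ can diverge
along any lacunary sequence. This happens even for indicator functions
\cite{ABJLRW}, and for some slower sequences \cite{MRW}. The quantitative
problem was studied before \cite{QW} by Akcoglu, Jones and Rosenblatt
\cite{AJR}, who showed that no fixed number of the factors of $\Phi$
suffices in $L^1$, and by Demeter \cite{Demeter}.
\end{rem*}

The difficulty in both theorems is part (2), for which \cite{QW} has two
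different constructions. In $L^1$, the digits of a rotation number are
assembled from periodic words, and one tracks the intervals of the circle
reached by their cyclic shifts. In $L^p$, a sumset is built from arithmetic
progressions adapted to the geometric sequence. Each construction disproves
a maximal inequality in a model system. Divergence in the given system then
requires a transference principle and a version of Sawyer's theorem
\cite{Sawyer,ABJLRW}.

We replace both constructions by one observation. Take $K$ disjoint blocks
of indices, and call a subset of their union \emph{even} if it meets each
block in an even number of elements. There are $K$ times as many subsets
that are odd on exactly one block, and such a subset becomes even when
\emph{any} of its elements in that block is deleted. Together with a short
covering lemma, this produces the divergent function directly in the given
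system, for all $p\ge1$ at once. No transference principle, Rokhlin tower or
continuity principle is needed.

The only property of $(2^n)$ that enters is that its finite subsets have
distinct sums. As a result, part (2) of each theorem holds for every
lacunary sequence (Section \ref{sect:lac}). This settles Question 7.5 of
\cite{QW}, to which we know of no earlier answer. The covering lemma also
gives a brief proof of the result of \cite{QW} on the rate of divergence of
Khintchine's averages (Section \ref{sect:Kh}).

Several ingredients are borrowed. The proofs of the upper bounds are
condensed versions of the truncation arguments of \cite{QW}. Dividing a
dyadic range of indices into a number of pieces proportional to its weight
comes from \cite[Lemma 4.9]{QW}. The closest precursor of the parity
construction is the sumset in \cite[Theorem 6.2]{QW}, which also has one
factor for each block; see Karagulyan \cite{Kar} for a related use of
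sumsets. The covering lemma plays the role of the covering step in Sawyer's
theorem, and its proof is a form of the familiar greedy covering argument,
as in Lorentz \cite{Lorentz}. Numbered references to \cite{QW} are to the
arXiv version.

\section{Background and Statement of Results}\label{sect:statements}

We work on a standard probability space $(X,\mu)$ (see Remark
\ref{rem:standard}). Transformations need not be invertible unless negative
times occur. A transformation or flow is \emph{aperiodic} if
$\mu\{x\colon T^sx=x\}=0$ for each time $s>0$. The bracket $[P]$ is $1$ when
$P$ is true and $0$ when it is false.

A \emph{weight} is a sequence $w=(w_t)_{t\ge1}$ of positive numbers.
Following \cite{QW}, set
\[
  C_1(w)=\sup_{y>0}\sum_t[y<w_t<2^ty]\,w_t,\qquad
  C_p(w)=\sup_{y>0}\,y\,|\{t\colon w_t>y\}|^{1/p}\quad(p>1).
\]
The main result of \cite{QW} is that finiteness of $C_p(w)$ is exactly the
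condition for the weighted averages
$w_t2^{-t}S_{2^t}f$ to converge for all systems, all times and all
$f\in L^p$. The next two theorems are the convergence half.

\begin{thm}\label{thm:conv1}
Suppose that $C_1(w)<\infty$, and that
$A_tf=2^{-t}\sum_{T\in\mathcal T_t}f\circ T$, where $\mathcal T_t$ is a list
of at most $2^t$ measure-preserving transformations. Then $w_tA_tf\to0$
a.e.\ for every $f\in L^1$.
\end{thm}

\begin{thm}\label{thm:convp}
Suppose that $1\le r<p<\infty$ and $C_p(w)<\infty$, and that each $A_t$ is a
linear contraction of both $L^r$ and $L^\infty$ (for instance an operator as
in Theorem \ref{thm:conv1}). Then $w_tA_tf\to0$ a.e.\ for every $f\in L^p$.
\end{thm}

For the divergence half, given measure-preserving transformations
$T_1,T_2,\ldots$, we write
\[
  A_tf=2^{-t}\sum_{n\le2^t}f\circ T_n .
\]

\begin{defn*}
The sequence $(T_n)$ is \emph{ultimately bad in $L^p$} if, for each weight
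with $C_p(w)=\infty$, some non-negative $f\in L^p$ has
$\limsup_t w_tA_tf=\infty$ a.e.

The sequence $(T_n)$ is \emph{dissociated} if the $T_n$ commute and, with
$T_E=\prod_{n\in E}T_n$, the points $T_Ex$ ($E\subset\N$ finite) are distinct
for a.e.\ $x$.
\end{defn*}

The definition of ultimate badness in \cite{QW} asks only that
$\sup_tw_tA_t$ not be of weak type $(p,p)$, which is an immediate
consequence of ours.

\begin{thm}\label{thm:div}
Every dissociated sequence is ultimately bad in $L^p$ for all
$1\le p<\infty$.
\end{thm}

If $T$ is aperiodic and $a<b$, then the set
$\{T^ax=T^bx\}=T^{-a}\{T^{b-a}x=x\}$ is null. Hence $(T^{a_n})$ is
dissociated whenever $(a_n)$ has \emph{distinct subset sums}, meaning that
$E\mapsto\sum_{n\in E}a_n$ is injective on finite sets. This is so for
$a_n=k^n$ with $k\ge2$ an integer. Thus Theorem \ref{thm:div} contains
Theorems 2.4, 6.1 and 6.2 of \cite{QW}.

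To obtain explicit rates, let $R_1(N)=\Phi(N)$, and let
$R_p(N)=N(\log N)^{1/p}$ for $p>1$.

\begin{prop}\label{prop:rates}
Let $1\le p<\infty$ and $v_t=2^t/R_p(2^t)$. Then $C_p(v)<\infty$, while
$C_p(w)=\infty$ whenever $w_t/v_t\to\infty$.
\end{prop}

Theorems \ref{big:1} and \ref{big:p} follow from these statements. Indeed,
for $2^t\le N<2^{t+1}$,
\[
  \frac{|S_Nf|}{R_p(N)}\le
  v_t2^{-t}\sum_{n\le2^t}|f|\circ T^{a_n}
  +v_t2^{-t}\sum_{2^t<n\le2^{t+1}}|f|\circ T^{a_n},
\]
and both terms tend to $0$ a.e.\ by Theorem \ref{thm:conv1} or
\ref{thm:convp}. This is part (1). For part (2), apply Theorem
\ref{thm:div} with $w_t=2^t/M_{2^t}$.

\section{Proofs of the upper bounds}

Both halves of the $L^1$ theory are governed by the quantity
\[
  D_w(y)=\sum_t[w_t>y]\min(w_t,2^ty),
\]
which satisfies
\begin{equation}\label{eq:D}
  C_1(w)\le\sup_{y>0}D_w(y)\le3C_1(w).
\end{equation}
The first inequality is clear. For the second, taking $y=2w_t/3$ in the
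definition of $C_1$ shows that $w_t\le C_1(w)$. So the terms of $D_w(y)$
with $2^ty\le w_t$ total at most $\sum_t[2^ty\le C_1(w)]2^ty\le2C_1(w)$, and
the others total at most $C_1(w)$.

\begin{proof}[Proof of Proposition \ref{prop:rates}]
For $p>1$ we have $v_t=(t\log2)^{-1/p}$, so the number of $t$ with $v_t>y$
is at most $y^{-p}/\log2$, and is asymptotic to this as $y\to0$. Both
assertions follow.

Let $p=1$. We have $\Phi=1$ on $[0,1]$ and $\Phi(s)=s\Phi(\log s)$ for
$s\ge1$. In particular $\Phi$ is continuous, it increases strictly to
infinity on $[1,\infty)$, and $v_t=1/\Phi(t\log2)\le1$. Only $y<1$ matters in
$C_1(v)$, so write $y=1/\Phi(b)$ with $b>1$. The condition $y<v_t<2^ty$
reads $\Phi(t\log2)<\Phi(b)<\Phi(2^t)$, that is,
\[
  t\in W_b=\{t\colon\log b<t\log2<b\}.
\]
Now $\int_{\log b}^b ds/\Phi(s)=1$, since this holds at $b=1$ and the
derivative in $b$ vanishes. As $1/\Phi$ is non-increasing and at most $1$,
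the sum $\sum_{t\in W_b}v_t$ is within $1$ of $1/\log2$, and so lies between
$2/5$ and $5/2$. Hence $C_1(v)\le5/2$.

If $w_t/v_t\to\infty$ and $L>0$, then $w_t\ge Lv_t$ on $W_b$ for large $b$,
so that $D_w(Ly)\ge L\sum_{t\in W_b}v_t\ge2L/5$. By \eqref{eq:D},
$C_1(w)=\infty$.
\end{proof}

For Theorems \ref{thm:conv1} and \ref{thm:convp} it is enough to show that
$\sum_t\mu\{w_t|A_tf|>2\}$ is finite for every $f\in L^p$. The
Borel--Cantelli lemma, applied to $kf$, then gives
$\limsup_tw_t|A_tf|\le2/k$ a.e.\ for every $k\in\N$.

\begin{proof}[Proof of Theorem \ref{thm:conv1}]
We may take $f\ge0$. Put $g_t=[w_tf>1]\min(w_tf,2^t)$. If $w_tA_tf(x)>2$,
then $A_tg_t(x)\ge1$: either $g_t(Tx)=2^t$ for some $T\in\mathcal T_t$, or
$g_t(Tx)\ge w_tf(Tx)-1$ for all of them. Therefore
\[
  \sum_t\mu\{w_tA_tf>2\}\le\int\sum_tg_t
  =\int_{\{f>0\}}f\,D_w(1/f)\le3C_1(w)\|f\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convp}]
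Put $g_t=[w_t|f|>1]w_tf$. Since $\|w_tf-g_t\|_\infty\le1$, we have
$\mu\{w_t|A_tf|>2\}\le\mu\{|A_tg_t|>1\}\le\int|g_t|^r$. At each point, at
most $(2^{-j}C_p(w)|f|)^p$ indices $t$ satisfy $2^j<|g_t|\le2^{j+1}$.
Therefore
\[
  \sum_t\mu\{w_t|A_tf|>2\}\le
  C_p(w)^p\|f\|_p^p\sum_{j\ge0}2^{(j+1)r-jp}<\infty.\qedhere
\]
\end{proof}

\section{Ultimate Badness}

We prove Theorem \ref{thm:div} after three short lemmas. The first is the
usual reduction to a finite statement.

\begin{lem}\label{lem:sum}
Suppose that for each $\epsilon>0$ there is an $f\ge0$ with
\begin{equation}\label{eq:goal}
  \|f\|_p\le\epsilon\quad\text{and}\quad
  \mu\Big\{\sup_tw_tA_tf\ge\tfrac16\Big\}\ge1-2\epsilon.
\end{equation}
Then some non-negative $g\in L^p$ has $\limsup_tw_tA_tg=\infty$ a.e.
\end{lem}

\begin{proof}
Let $f_j$ correspond to $\epsilon=2^{-j}$, and put $g=\sum_jjf_j\in L^p$.
For every $j$ we have $\sup_tw_tA_tg\ge j/6$ off a set of measure at most
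$2^{1-j}$, so the supremum is infinite a.e. Each $A_tg$ is finite a.e., so
the upper limit is infinite as well.
\end{proof}

\begin{lem}[Covering]\label{lem:cover}
Let $U_1,\ldots,U_m\colon X\to X$ be measurable, with $U_1x,\ldots,U_mx$
distinct for a.e.\ $x$, and let $\epsilon>0$. There is a set $S$ such that
\[
  \mu(S)\le\frac1{\epsilon m}\quad\text{and}\quad
  \mu\Big(\bigcup_iU_i^{-1}S\Big)\ge1-2\epsilon.
\]
\end{lem}

\begin{proof}
The space $X$ has a refining sequence of finite partitions that separates
points. So we may fix a finite partition for which the set $Y$ of points
whose $m$ images lie in $m$ different cells has $\mu(Y)\ge1-\epsilon$. Among
all unions of cells, choose $S$ to minimize
\[
  \epsilon m\,\mu(S)+\mu(Z),\qquad\text{where }
  Z=Y\setminus\bigcup_iU_i^{-1}S.
\]
Comparison with the empty set gives $\epsilon m\,\mu(S)\le1$. For any cell
$P$, the sets $Z\cap U_i^{-1}P$ are disjoint because $Z\subset Y$, so
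comparison with $S\cup P$ gives
\[
  \sum_i\mu(Z\cap U_i^{-1}P)\le\epsilon m\,\mu(P).
\]
Summing over $P$ yields $m\mu(Z)\le\epsilon m$. Thus $Y\setminus Z$, which
is covered, has measure at least $1-2\epsilon$.
\end{proof}

\begin{lem}[Parity]\label{lem:parity}
Let $(T_n)$ be dissociated, let $I_1,\ldots,I_K$ be disjoint non-empty
finite subsets of $\N$, and let $\epsilon>0$. There is a set $F$ with
$\mu(F)\le2/(\epsilon K)$ such that, for all $x$ off a set of measure at
most $2\epsilon$, some $k$ satisfies
\[
  |\{n\in I_k\colon T_nx\in F\}|\ge|I_k|/3.
\]
\end{lem}

\begin{proof}
Consider subsets $E$ of $I_1\cup\dots\cup I_K$. Let $\cE$ consist of those
that meet every block in an even number of elements. Let $\cO_k$ consist of
those for which $|E\cap I_k|$ is odd and at least $|I_k|/3$, while the
intersections with all other blocks are even.

We have $|\cO_k|\ge|\cE|/2$. To see this, let $\ell=|I_k|$, so that $I_k$
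has $2^{\ell-1}$ even subsets, and fix $i\in I_k$. By complementation, at
least half of the $2^{\ell-1}$ subsets of $I_k\setminus\{i\}$ have size at
least $(\ell-1)/2$. Adjoining $i$ to those of even size turns them into
distinct odd sets, each of size at least $\max(1,(\ell-1)/2)\ge\ell/3$.

The families $\cO_k$ are disjoint, so their union has $m\ge K|\cE|/2$
members. Apply Lemma \ref{lem:cover} to the maps $T_E$ with
$E\in\bigcup_k\cO_k$, and use the resulting set $S$ to define
\[
  F=\bigcup_{E\in\cE}T_E^{-1}S.
\]
Then $\mu(F)\le|\cE|/(\epsilon m)\le2/(\epsilon K)$. Off a set of measure at
most $2\epsilon$, we have $T_Ex\in S$ for some $k$ and some $E\in\cO_k$. For
each of the at least $|I_k|/3$ elements $n$ of $E\cap I_k$,
\[
  E\setminus\{n\}\in\cE\quad\text{and}\quad
  T_{E\setminus\{n\}}(T_nx)=T_Ex\in S,
\]
so that $T_nx\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
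Let $C_p(w)=\infty$ and $\epsilon>0$. Take $y>0$ and a finite non-empty set
$J\subset\{t\colon w_t>y\}$. For $t\in J$, let $m_t$ be the largest of
$1,2,4,\ldots$ that is strictly less than $\min(w_t/y,2^t)$, and cut the
integers in $(2^{t-1},2^t]$ into $m_t$ blocks of size $2^{t-1}/m_t$. The
total number $K=\sum_{t\in J}m_t$ of blocks satisfies
\[
  Ky^p\ge|J|y^p\quad\text{and}\quad
  Ky\ge\frac12\sum_{t\in J}\min(w_t,2^ty).
\]
By the first inequality if $p>1$, and by the second and \eqref{eq:D} if
$p=1$, we can choose $y$ and $J$ to make $Ky^p$ as large as we wish. We make
it at least $2\epsilon^{-p-1}$.

Let $F$ be given by Lemma \ref{lem:parity} for these blocks, and put
$f=y^{-1}\mathbf1_F$. Then $\|f\|_p^p\le2/(\epsilon Ky^p)\le\epsilon^p$. For
$x$ off a set of measure at most $2\epsilon$, the lemma supplies a block,
lying in $(2^{t-1},2^t]$ say, and this block alone gives
\[
  w_tA_tf(x)\ge\frac{w_t}{2^ty}\cdot\frac{2^{t-1}}{3m_t}\ge\frac16.
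\]
This is \eqref{eq:goal}, and Lemma \ref{lem:sum} finishes the proof.
\end{proof}

The proofs of Theorems \ref{big:1} and \ref{big:p}, and of all the
statements of Section \ref{sect:statements}, are now complete. The remaining
sections are applications.

\section{Khintchine's Averages}\label{sect:Kh}

Marstrand \cite{Marstrand} disproved Khintchine's conjecture that the
averages of $f(nx\bmod1)$ converge a.e.\ to $\int f$. Quas and Wierdl
strengthened this as follows \cite[Theorem 5.2]{QW}. We keep their idea of
viewing multiplication on a logarithmic scale, and use Lemma
\ref{lem:cover} in place of their transfer between Rokhlin towers.

\begin{thm}\label{thm:Kh}
The maps $T_nx=nx\bmod1$ of $[0,1)$ are ultimately bad in $L^p$ for
$1<p<\infty$.
\end{thm}

\begin{proof}
Given $C_p(w)=\infty$ and $\epsilon>0$, choose $y$ and a finite set
$J\subset\{t\colon w_t>y\}$ with $|J|y^p\ge4\epsilon^{-p-1}$. Let
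$N=2^{\max J}$, let $Q$ be the set of divisors of $(N!)^L$, and let $Q'$
consist of the multiples of $N!$ in $Q$. Counting exponents prime by prime
shows that $|Q'|/|Q|\to1$ as $L\to\infty$. Fix $L$ with $|Q'|\ge|Q|/2$. For
$j\in\Z$, put
\[
  B_j=Q\cap(2^j,2^{j+2}],\qquad
  G_j=\bigcup_{t\in J}Q'\cap(2^{j+t},2^{j+t+1}].
\]
Since $\sum_j|B_j|=2|Q|$ and $\sum_j|G_j|=|J||Q'|$, some non-empty $G_j$ has
$|G_j|\ge|J||B_j|/4$.

The points $T_qx$ are distinct for irrational $x$, so Lemma \ref{lem:cover}
applies to $(T_q)_{q\in G_j}$ and gives a set $S$. Put
$F=\bigcup_{q\in B_j}T_q^{-1}S$, so that $\mu(F)\le4/(\epsilon|J|)$. Suppose
that $T_qx\in S$, where $q\in Q'\cap(2^{j+t},2^{j+t+1}]$ and $t\in J$. For
every $n\in(2^{t-1},2^t]$ we have $q/n\in B_j$, and hence $T_nx\in F$. Thus
$A_t\mathbf1_F(x)\ge1/2$. It follows that $f=y^{-1}\mathbf1_F$ satisfies
\eqref{eq:goal}.
\end{proof}

\section{Ultimate Badness of Lacunary sequences}\label{sect:lac}

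\begin{thm}\label{thm:sub}
Let $T$ be an aperiodic transformation or flow. If the times $(a_n)$ have a
subsequence $(a_{n_j})$ with distinct subset sums and with $n_j=O(j)$, then
$(T^{a_n})$ is ultimately bad in $L^p$ for all $1\le p<\infty$.
\end{thm}

\begin{proof}
Choose $d\in\N$ with $n_j\le2^dj$ for all $j$, and let $A'_t$ denote the
averages along the subsequence. Then $A_{t+d}f\ge2^{-d}A'_tf$ for $f\ge0$.
Suppose that $C_p(w)=\infty$, and put $w'_t=w_{t+d}$. We have
\[
  D_w(y)\le\sum_{t\le d}w_t+2^dD_{w'}(y),\qquad
  C_p(w)^p\le\sum_{t\le d}w_t^p+C_p(w')^p\quad(p>1),
\]
so $C_p(w')=\infty$ in every case. Theorem \ref{thm:div} gives a
non-negative $f\in L^p$ with $\limsup_tw'_tA'_tf=\infty$ a.e., and then
$\limsup_tw_tA_tf=\infty$ a.e.
\end{proof}

\begin{cor}
Let $a_1>0$ and $a_{n+1}\ge\rho a_n$ for all $n$, where $\rho>1$. For every
aperiodic $T$, the sequence $(T^{a_n})$ is ultimately bad in $L^p$ for all
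$1\le p<\infty$. In particular, any lacunary sequence of positive integers
can replace $(2^n)$ in Theorems \ref{big:1} and \ref{big:p}.
\end{cor}

\begin{proof}
Choose $h\in\N$ with $\rho^h\ge2$. Each term of $(a_{hj})_{j\ge1}$ exceeds
the sum of the earlier ones, so this subsequence has distinct subset sums.
\end{proof}

\section{Questions and Remarks}

\begin{rem}
Theorem \ref{thm:sub} also covers the examples in Section 4 of \cite{QW}.
Sequences with $a_{n+1}/a_n\to\infty$ are eventually lacunary, and
rationally independent sequences have distinct subset sums. For
$a_n=\sqrt n$, use the squarefree integers: they have positive density, and
their square roots are linearly independent over $\mathbb Q$ \cite{Bes}.
\end{rem}

\begin{rem}\label{rem:standard}
Standardness of $X$ was used only to find the partition in Lemma
\ref{lem:cover}. On a general probability space one takes aperiodicity of
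$T$ to mean that Rokhlin's lemma holds. The levels of a tall tower, together
with the remainder, then provide the partition for any finite set of
distinct powers of $T$, and the rest of the proof is unchanged.
\end{rem}

Khintchine's maps are not dissociated, and the proof of Theorem
\ref{thm:Kh} uses each dyadic range as a single block. The $L^1$ case of
Theorem \ref{thm:div} depends on subdividing these ranges, so our argument
does not decide the following.

\begin{quest}[{\cite[Question 7.2]{QW}}]
Does Theorem \ref{thm:Kh} remain true for $p=1$?
\end{quest}

\end{document}
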